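# The Gasparis–Leung theorem for Schreier spaces of every countable order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasparis and Leung characterized domination between subsequences of the unit vector basis in Schreier spaces of finite order. We extend their characterization to all countable orders, under a standard convention at limit ordinals. Under a further condition, which can be arranged for all orders at once, domination and isomorphic embeddability are both equivalent to an explicit growth condition. Below order $\omega^2$ neither assumption is needed. The growth condition depends only on the leading term of the Cantor normal form of the order.

## 1. Introduction

### Notation

Scalars are real and $\mathbb N=\{1,2,\dots\}$. For families $\mathcal F,\mathcal G$ of finite sets, $\mathcal F[\mathcal G]$ consists of $\emptyset$ and all unions of nonempty sets $G_1<\dots<G_r$ in $\mathcal G$ with $\{\min G_i:i\le r\}\in\mathcal F$.

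A *ladder system* assigns to each countable limit ordinal $\lambda$ a strictly increasing sequence of successor ordinals $\lambda(n)\uparrow\lambda$. The Schreier families [AA] contain $\emptyset$ and are given by
$$S_0=\{F:|F|\le1\},\qquad S_1=\{F:|F|\le\min F\},\qquad S_{\xi+1}=S_1[S_\xi],$$
$$S_\lambda=\{F:F\in S_{\lambda(n)}\text{ for some }n\le\min F\}.$$
Write $|x|(F)=\sum_{u\in F}|x(u)|$. The Schreier space $X^\xi$ is the completion of $c_{00}$ under $\|x\|_\xi=\sup_{F\in S_\xi}|x|(F)$. Its basis $(e_n)$ is 1-unconditional and shrinking [AA].

Throughout, $L=(l_n)$ and $M=(m_n)$ are infinite subsets of $\mathbb N$ in increasing order. The closed span of $(e_{l_n})$ in $X^\xi$ is $X^\xi_L$.

### Previous results

Gasparis and Leung [GL, Theorem 1.1] proved that, for **finite** $\xi$, the following are equivalent:

1. some bounded $T:X_L^\xi\to X_M^\xi$ satisfies $\inf_n\|Te_{l_n}\|_0>0$;
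2. $(e_{l_n})$ dominates $(e_{m_n})$ in $X^\zeta$ for all $\zeta\le\xi$;
3. $(e_{l_n})$ dominates $(e_{m_n})$ in $X^\xi$.

They deduced that $X^\xi_L\cong X^\xi_M$ exactly when the two bases are equivalent.

Beanland, Kania and Laustsen [BKL] developed this into a study of the ideals generated by basis projections. They obtained continuum many maximal ideals in $\mathcal B(X^\xi)$ for finite $\xi\ge1$. Laustsen and Smith [LS] proved counterparts for the Baernstein spaces and the $p$-convexified Schreier spaces of order one.

For arbitrary $\xi$, Causey and Pelczar-Barwacz [CP] showed that every normalized block sequence in $X^\xi$ has a subsequence equivalent to a subsequence of some Schreier basis. They also showed that $\mathcal B(X^\xi)$ has $2^{\mathfrak c}$ closed ideals, extending [MP]. These statements do not compare two prescribed subsequences. I know of no earlier version of the Gasparis–Leung theorem for an infinite order.

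### New results

For $\xi\ge1$, let $\rho(\xi)$ be the largest power $\omega^\alpha\le\xi$. Thus $\rho(\xi)=1$ for finite $\xi$. Call a ladder system

- *nested* if $S_{\lambda(n)}\subset S_{\lambda(n+1)-1}$ for all $\lambda$ and $n$, which is the convention of [C, §2.1];
- *absorbing at $\xi$* if for each $\zeta<\rho(\xi)$ there is $r$ such that every member of $S_\xi[S_\zeta]$ is a union of $r$ members of $S_\xi$.

In statements about $X^\xi$, only the ladders of ordinals at most $\xi$ matter.

Given $L$, put
$$h_\zeta(n)=\min\{j>n:\{l_n,\dots,l_j\}\notin S_\zeta\}.$$
This is a fast-growing hierarchy relative to $L$. Writing $h^{\circ r}$ for the $r$-th iterate, we have
$$h_1(n)=n+l_n,\qquad h_{\zeta+1}(n)=h_\zeta^{\circ l_n}(n).$$
For $L=\mathbb N$, essentially the same functions appear in [BR].

**Theorem A.** *Let $1\le\xi<\omega_1$ and let the ladder system be nested. Consider the following statements.*

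- **(a)** *Some bounded $T:X^\xi_L\to X^\xi_M$ satisfies $\inf_n\|Te_{l_n}\|_0>0$.*
- **(b)** *$(e_{l_n})$ dominates $(e_{m_n})$ in $X^\xi$.*
- **(c)** *$(e_{l_n})$ is equivalent in $X^\xi$ to a subsequence of $(e_{m_n})$.*
- **(d)** *$X^\xi_L$ is isomorphic to a subspace of $X^\xi_M$.*
- **(e)** *There are $\zeta<\rho(\xi)$ and $r\in\mathbb N$ such that $m_n\le h_{1+\zeta}^{\circ r}(n)$ for all $n$.*

*Then (a)$\Leftrightarrow$(b)$\Leftrightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e). If the system is absorbing at $\xi$, all five are equivalent.*

**Theorem B.**

1. *There is a nested ladder system that is absorbing at every $1\le\xi<\omega_1$.*
2. *If $1\le\xi<\omega^2$, then (a)–(e) are equivalent for every ladder system.*

**Corollary C.** *Use any nested system that is absorbing at every order, and let $1\le\xi,\eta<\omega_1$.*

1. *$X_L^\xi\cong X_M^\xi$ if and only if each space embeds in the other, if and only if their bases are equivalent.*
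2. *Domination in $X^\xi$ implies domination in $X^\eta$, for all $L$ and $M$, if and only if $\rho(\xi)\le\rho(\eta)$.*
3. *For finite $\xi$, $X^\xi_M\cong X^\xi$ if and only if $m_n=O(n)$. For $\omega\le\xi<\omega^2$, this holds if and only if $(m_n)$ is bounded by a primitive recursive function.*

Part 2 is the sharp replacement for condition 2 of Gasparis and Leung. It shows that their implication 3$\Rightarrow$2 fails at every infinite order, and that all finite positive orders give the same domination relation.

**Corollary D.** *Let the system be nested, $1\le\xi<\omega_1$, and $P\subset\mathbb N$ infinite. Then $X_P^\xi$ has continuum many pairwise incomparable complemented subspaces and is not primary. The algebra $\mathcal B(X_P^\xi)$ has exactly $2^{\mathfrak c}$ maximal ideals.*

The absorption hypothesis cannot be omitted from (e)$\Rightarrow$(b); see Remark 7.1. I do not know whether it can be omitted from (d)$\Rightarrow$(b).

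Two obstacles arise at infinite orders. First, the induction in [GL] loses constants at each step, so it does not pass limit ordinals. Section 3 replaces it with an estimate whose constant is independent of the order. Second, an embedding need not satisfy (a), because averages of basis vectors can behave like basis vectors. Section 6 treats embeddings by a different argument.

## 2. Covering numbers

The following standard facts hold for all ladder systems; see [AA], [OTW] and [C, §2.1].

**(S1)** Each $S_\xi$ is hereditary, spreading and compact, and its only member containing $1$ is $\{1\}$. Also $S_\xi\subset S_{\xi+1}$, and $S_1\subset S_\xi$ for $\xi\ge1$.

**(S2)** If $\zeta\le\eta$, there is $N$ such that every $F\in S_\zeta$ with $\min F\ge N$ belongs to $S_\eta$. Hence $\|\cdot\|_\zeta\le N\|\cdot\|_\eta$.

**(S3)** On hereditary spreading families, the operation $\mathcal F[\mathcal G]$ is associative and preserves both properties. If each member of $\mathcal G$ is a union of $r$ members of $\mathcal G'$, then each member of $\mathcal F[\mathcal G]$ is a union of $r$ members of $\mathcal F[\mathcal G']$. To see this, take the $t$-th part of every block, for $t\le r$.

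We also need:

**(S4)** $S_\zeta[S_1]\subset S_{\zeta+1}$.

This follows by induction. The case $\zeta=0$ is trivial, and the successor step is associativity. If $\lambda$ is a limit and $F\in S_\lambda[S_1]$, then $F\in S_{\lambda(n)}[S_1]\subset S_1[S_{\lambda(n)}]$ for some $n\le\min F$. So $F\in S_1[S_\lambda]$.

For a finite set $A$, let $\tau_\zeta(A)$ be the least number of successive $S_\zeta$-sets with union $A$, as in [GL]. It is attained by the *greedy decomposition*, which repeatedly removes the longest initial segment in $S_\zeta$. It does not increase on passing to subsets or spreads, and it is subadditive on successive sets. By (S2), for fixed $\zeta\le\eta$, the difference $\tau_\eta-\tau_\zeta$ is bounded above. We have
$$\tau_\zeta(A)\le r\min A\ \Longrightarrow\ \tau_{\zeta+1}(A)\le r,\tag{1}$$
$$\zeta\ge1,\quad\tau_\zeta(A)\le2^r(\min A)^2\ \Longrightarrow\ \tau_{\zeta+1}(A)\le r+2.\tag{2}$$

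Statement (1) is immediate. For (2), let $p=\min A$. At any positive order, the minima of consecutive greedy pieces at least double. So the second greedy $S_{\zeta+1}$-piece starts at or beyond $2^pp\ge p^2$. Piece number $r+2$, if it exists, starts at or beyond $2^rp^2$ and therefore contains all that remains.

**From here through Section 6, the ladder system is nested.** In particular,
$$S_{\lambda(n)+k}\subset S_{\lambda(n+k)},\qquad\qquad F\in S_\lambda\iff F\in S_{\lambda(\min F)}\quad(F\ne\emptyset).\tag{3}$$

A *probability* is a nonnegative finitely supported vector with sum $1$. The next lemma uses the repeated averages of [AMT]. Estimates of this type are known (compare [GL, Lemma 2.3], [C] and [CP]), and we include a proof.

**Lemma 2.1.** *Every nonempty finite $A$ supports a probability $x$ with $\|x\|_\zeta\le8/\tau_\zeta(A)$. Consequently, for arbitrary finite sets $A_1,\dots,A_r$,*
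$$\tau_\zeta\Big(\bigcup_iA_i\Big)\le8\sum_i\tau_\zeta(A_i).\tag{4}$$

*Proof.* Let $P$ be infinite, with minimum $p$ and greedy $S_\zeta$-pieces $E_1<E_2<\cdots$. Define probabilities $\mu^\zeta_i(P)$ on $E_i$ recursively by
$$\mu^0_1(P)=e_p,\qquad\mu_1^{\beta+1}(P)=\frac1p\sum_{j\le p}\mu_j^\beta(P),\qquad\mu_1^\lambda(P)=\mu_1^{\lambda(p)}(P),$$
and $\mu_i^\zeta(P)=\mu_1^\zeta(E_i\cup E_{i+1}\cup\cdots)$. We claim that
$$\sum_i\mu_i^\zeta(P)(G)\le4\qquad(G\in S_\zeta).$$

This is clear for $\zeta=0$. Let $\zeta\ge1$, and put $p_i=\min E_i$, so that $p_{i+1}\ge2p_i$. Discarding initial pieces, we may assume that $G$ meets $E_1$. Then $\min G<p_2$. The first two terms contribute at most $2$.

If $\zeta=\beta+1$, then $G$ is a union of fewer than $p_2$ members of $S_\beta$. Also $\sum_{i\ge3}\mu_i^\zeta(P)\le p_3^{-1}\sum_j\mu_j^\beta(P)$. By induction, the remaining terms contribute at most $4p_2/p_3\le2$.

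If $\zeta$ is a limit, nestedness gives $G\in S_{\zeta(p_i)-1}$ for $i\ge2$. By induction, $\mu^\zeta_i(P)(G)\le4/p_i$. The remaining terms contribute at most $8/p_3\le2$. This proves the claim.

Let $t=\tau_\zeta(A)$. If $t=1$, any probability works. Otherwise take $P=A\cup(\max A,\infty)$ and average the first $t-1$ measures. The average is supported in $A$ and has norm at most $4/(t-1)\le8/t$.

For (4), take such an $x$ on $\bigcup_iA_i$ and use $1\le\sum_i|x|(A_i)\le\|x\|_\zeta\sum_i\tau_\zeta(A_i)$. ∎

## 3. Regressive colourings

Let $U\subset\mathbb N$ be finite, and let $\chi:U\to\mathbb N$ be a colouring with $\chi(u)\le u$. Call $V\subset U$ *thin* if it is a union of nonempty monochromatic sets $V_1,\dots,V_r$ such that the colour of $V_{i+1}$ exceeds $\max V_i$ for each $i<r$.

Monochromatic sets are thin. If $V,V'$ are thin and all colours in $V'$ exceed $\max V$, then $V\cup V'$ is thin. For integers $x\ge0$, put
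$$U^x=\{u\in U:\chi(u)\le x<u\}.$$
This is a union of at most $x$ monochromatic sets.

**Lemma 3.1.** *Let $\eta,\eta'$ be countable ordinals and $p,a,b\ge1$. Suppose that*

1. *$\tau_\eta(V)\le p$ for every thin $V\subset U$;*
2. *$\tau_{\eta'}(W)\le a$ whenever $W\subset U$ and all thin subsets of $W$ lie in $S_\eta$;*
3. *$\tau_{\eta'}(U^x)\le b$ for all $x$.*

*Then $\tau_{\eta'}(U)\le9p(a+b)$.*

*Proof.* Put $x_0=0$. Given $x_i$, let $x_{i+1}$ be the least $x$ such that
$$\{u\in U:\chi(u)>x_i,\ u\le x\}$$
contains a thin set $V_{i+1}\notin S_\eta$. If there is no such $x$, put $x_{i+1}=\infty$ and stop.

Suppose this produces $V_1<\dots<V_r$. Their union is thin. In any decomposition of it into successive $S_\eta$-sets, $\min V_i$ and $\max V_i$ lie in different pieces. Hence $r+1\le p$.

By minimality of $x_{i+1}$, the set $U\cap(x_i,x_{i+1})$ is covered by $U^{x_i}$ and one set $W$ as in hypothesis 2. By (4), its $\tau_{\eta'}$-value is at most $8(a+b)$. Adding the points $x_1,\dots,x_r$ gives $\tau_{\eta'}(U)\le8p(a+b)+p$. ∎

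**Lemma 3.2.** *Suppose $U\neq\emptyset$ and all thin subsets of $U$ belong to $S_\eta$. Then $\tau_{\eta+2}(U)\le16$. If $\eta$ is a limit, then also*
$$\tau_\eta(\{u\in U:\chi(u)>\min U\})\le16.\tag{5}$$

*Proof.* We use induction on $\eta$, for all $(U,\chi)$ simultaneously. Put $p=\min U$ and $U'=\{u\in U:\chi(u)>p\}$. If $V\subset U'$ is thin, so is $\{p\}\cup V$. The set $U\setminus U'$ is a union of at most $p$ monochromatic sets, each in $S_\eta$.

*The case $\eta=0$.* Here $\chi$ is injective and $U'$ is empty. So $|U|\le p$ and $U\in S_1$.

*The case $\eta=\beta+1$.* Every thin $V\subset U'$ has $\tau_\beta(V)\le p$. The set $(U')^x$ is empty for $x\le p$. For $x>p$, (4) gives
$$\tau_{\beta+1}((U')^x)\le\tau_\beta((U')^x)\le8xp\le8x^2.$$
So $\tau_{\beta+2}((U')^x)\le5$ by (2). Lemma 3.1 and the induction hypothesis give $\tau_{\beta+2}(U')\le9p(16+5)=189p$. By (4),
$$\tau_{\beta+2}(U)\le8\cdot190p\le2^{11}p.$$
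Now (2) gives $\tau_{\beta+3}(U)\le13$.

*The case of a limit $\eta$.* By (3), all thin subsets of $U'$ lie in $S_{\eta(p)}$. By induction, $\tau_{\eta(p)+2}(U')\le16$. Hence
$$U'\cap[p+16,\infty)\in S_{\eta(p)+3}\subset S_{\eta(p+3)},$$
and this set belongs to $S_\eta$. At most $15$ points of $U'$ remain, which proves (5). By (4), $\tau_\eta(U)\le8(p+16)\le2^8p$. Thus $\tau_{\eta+1}(U)\le10$ by (2). ∎

**Proposition 3.3.** *Let $\lambda$ be a countable limit ordinal and $p,b\ge1$. Suppose that $\tau_\lambda(V)\le p$ for all thin $V\subset U$, and $\tau_\lambda(U^x)\le b$ for all $x$. Then $\tau_\lambda(U)\le9p(9b+136)$.*

*Proof.* Let $\emptyset\ne W\subset U$ have all its thin subsets in $S_\lambda$, and let $w=\min W$. Then
$$W=\{w\}\cup W^w\cup\{u\in W:\chi(u)>w\}.$$
By (4) and (5), $\tau_\lambda(W)\le8(b+17)$. Apply Lemma 3.1 with $\eta=\eta'=\lambda$. ∎

## 4. Operators and the norms of lower order

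Call a sequence *$\theta$-null* if $\|x_i\|_\zeta\to0$ for every $\zeta<\theta$. A bounded sequence is an *$\ell_1^\sigma$-spreading model* if, for some $c>0$,
$$\Big\|\sum_{i\in G}a_ix_i\Big\|\ge c\sum_{i\in G}|a_i|$$
for all $G\in S_\sigma$ and all scalars $a_i$. This property passes to subsequences.

Call $\theta\ge1$ a *head* of $\xi$ if $\xi=\theta+\nu$, where $\zeta+\nu<\xi$ for all $\zeta<\theta$. We use two examples:

- $\rho(\xi)$ is a head of $\xi$;
- $\lambda+1$ is a head of $\lambda+k$, for any ordinal $\lambda$ and $1\le k<\omega$.

The next lemma follows the method of [GL] and is closely related to results in [C] and [CP]. No novelty is claimed for it.

**Lemma 4.1.** *Let $\theta$ be a head of $\xi=\theta+\nu$. A weakly null sequence in $X^\xi$ is $\theta$-null if and only if it has no subsequence that is an $\ell_1^{\nu+1}$-spreading model.*

*Proof.* In both directions we may pass to a subsequence and perturb. So we consider a seminormalized block sequence $(x_i)$.

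*Suppose $(x_i)$ is not $\theta$-null.* After passing to a subsequence, there are $\zeta<\theta$, $c>0$ and $S_\zeta$-sets $F_i\subset\operatorname{supp}x_i$ with $|x_i|(F_i)\ge c$.

For each countable $\sigma$ there are integers $N_i^\sigma\ge i$ with the following property. If $G\in S_\sigma$ and $(E_i)_{i\in G}$ are successive $S_\zeta$-sets with $\min E_i\ge N_i^\sigma$, then $\bigcup_{i\in G}E_i\in S_{\zeta+\sigma}$.

Indeed, take $N_i^0=i$ and $N_i^{\sigma+1}=N_i^\sigma$. For limit $\sigma$, take $N_i^\sigma$ to exceed, for every $k\le i$, both $N_i^{\sigma(k)}$ and the threshold in (S2) for $\zeta+\sigma(k)<\zeta+\sigma$.

Pass to a subsequence with $\min F_i\ge N_i^{\nu+1}$. It satisfies the required lower estimate in $\|\cdot\|_{\zeta+\nu+1}$. Since $\zeta+\nu+1\le\xi$, (S2) gives the estimate in $X^\xi$.

*Suppose $(x_i)$ is $\theta$-null.* We show by induction on $\sigma\le\nu+1$ that there are $G_1<G_2<\cdots$ in $S_\sigma$ and vectors $z_j\in\operatorname{conv}\{x_i:i\in G_j\}$ such that $(z_j)$ is $(\theta+\sigma)$-null. The case $\sigma=0$ is the hypothesis.

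Given $(z_j)$ for $\sigma\le\nu$, put $\kappa=\theta+\sigma\le\xi$. For fixed $q$,
$$\sup\{|z_j|(F):F\in S_\kappa,\ \min F\le q\}\longrightarrow0.$$
Indeed, this supremum is at most $q\|z_j\|_{\kappa-1}$ if $\kappa$ is a successor, and at most $\max_{k\le q}\|z_j\|_{\kappa(k)}$ if $\kappa$ is a limit.

Pass to a subsequence for which the supremum is at most $2^{-j}$ when $q=\max\operatorname{supp}z_{j-1}$. Every finite sum of distinct $z_j$ then has $\kappa$-norm at most $1+\sup_j\|z_j\|_\kappa<\infty$. So the averages $2^{-t}\sum_{2^t\le j<2^{t+1}}z_j$ are $(\kappa+1)$-null, and their index sets lie in $S_{\sigma+1}$.

For limit $\sigma$, enumerate the ordinals below $\theta+\sigma$. Choose $z_j$ from the sequence for $\sigma(j)$, far enough along that $G_j>G_{j-1}$ and $\min G_j\ge j$. Require also that $\|z_j\|_\eta\le1/j$ for those of the first $j$ ordinals $\eta$ that lie below $\theta+\sigma(j)$. This completes the induction.

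At $\sigma=\nu+1$ we obtain $\|z_j\|_\xi\to0$. So $(x_i)$ is not an $\ell_1^{\nu+1}$-spreading model. ∎

**Corollary 4.2.** *Let $\theta$ be a head of $\xi$, let $Y\subset X^\xi$ be a subspace, and let $T:Y\to X^\xi$ be bounded. For each $\eta<\theta$ and $\varepsilon>0$ there are $\zeta<\theta$ and $c>0$ such that*
$$y\in Y,\quad\|y\|_\xi\le1,\quad\|Ty\|_\eta\ge\varepsilon\quad\Longrightarrow\quad\|y\|_\zeta\ge c.$$

*Proof.* Otherwise, (S2) and the countability of $\theta$ give a $\theta$-null sequence $(y_i)$ in the unit ball of $Y$ with $\|Ty_i\|_\eta\ge\varepsilon$. It is weakly null because the basis is shrinking. By Lemma 4.1, a subsequence of $(Ty_i)$ is an $\ell_1^{\nu+1}$-spreading model. So is the corresponding subsequence of $(y_i)$, contradicting the same lemma. ∎

## 5. Equivalence of (a), (b) and (c)

For an index set $A$, write $l(A)=\{l_j:j\in A\}$ and $m(A)=\{m_j:j\in A\}$. The Gasparis–Leung index is
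$$d_\eta=\sup\{\tau_\eta(l(A)):m(A)\in S_\eta\}.$$
Clearly $d_\xi<\infty$ implies (b).

**Lemma 5.1.** *If $\eta\ge1$, then $d_{\eta+1}\le2d_\eta$.*

*Proof.* Assume $d_\eta<\infty$. Let $m(A)\in S_{\eta+1}$ and $n=\min A$. Then $\tau_\eta(l(A))\le d_\eta m_n$.

Let $A_0$ consist of the first $m_n$ elements of $A$, or all of $A$ if there are fewer. Since $m(A_0)\in S_1\subset S_\eta$, we have $\tau_{\eta+1}(l(A_0))\le d_\eta$. All elements of $l(A\setminus A_0)$ exceed $m_n$. So (1) gives $\tau_{\eta+1}(l(A\setminus A_0))\le d_\eta$. ∎

### Proof of (a)⇒(b)

Write $\xi=\lambda+k$, where $k<\omega$ and $\lambda$ is either $1$ or a limit ordinal. By Lemma 5.1, it suffices to prove $d_\lambda<\infty$.

**Step 1: a map between the bases.** This reduction is from [GL]. Choose $\psi:\mathbb N\to\mathbb N$ so that the numbers $a_j=(Te_{l_j})(m_{\psi(j)})$ are bounded away from zero.

Take independent random signs $(\varepsilon_t)$. Let $D_\varepsilon e_{m_t}=\varepsilon_te_{m_t}$ and $D'_\varepsilon e_{l_j}=\varepsilon_{\psi(j)}e_{l_j}$. The average of $D_\varepsilon TD'_\varepsilon$ is bounded and sends $e_{l_j}$ to $a_je_{m_{\psi(j)}}$. By unconditionality,
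$$Re_{l_j}=e_{m_{\psi(j)}}$$
defines a bounded operator $X^\xi_L\to X^\xi_M$.

**Step 2: bounds on preimages.** There are $\zeta<\rho(\xi)$ and $c\in\mathbb N$ such that, for finite $B$,
$$\psi\text{ is constant on }B\ \Longrightarrow\ \tau_\zeta(l(B))\le c,\tag{6}$$
$$m(\psi(B))\in S_\lambda\ \Longrightarrow\ \tau_\lambda(l(B))\le c.\tag{7}$$

In (6), every probability $x$ on $l(B)$ has $\|Rx\|_0=1$. Apply Corollary 4.2 with $\theta=\rho(\xi)$, and then Lemma 2.1.

In (7), every probability $x$ on $l(B)$ has $\|Rx\|_\lambda=1$. Hence $\|x\|_\lambda$ is bounded below independently of $B$ and $x$. For $k=0$ this follows from boundedness of $R$. For $k\ge1$ it follows from Corollary 4.2 with $\theta=\lambda+1$, and (S2). Again apply Lemma 2.1.

**Step 3: bounding $d_\lambda$.** Fix a nonempty $A$ with $m(A)\in S_\lambda$.

If $\lambda=1$, we argue as in [GL]. Here $\zeta=0$. Put $n=\min A$. The set $\{j\in A:\psi(j)\ge n\}$ satisfies the hypothesis of (7). By (6), the rest of $A$ has at most $cn$ elements. Since $l_n\ge n$, (1) and (4) give $\tau_1(l(A))\le16c$.

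Now let $\lambda$ be a limit, so that $\zeta+1<\lambda$. Put $A^+=\{j\in A:\psi(j)\ge j\}$. Choosing one preimage of each value shows that $\psi(A^+)$ is a spread of a subset of $A$. So $\tau_\lambda(l(A^+))\le c$ by (7).

Colour $U=l(A\setminus A^+)$ by $\chi(l_j)=l_{\psi(j)}<l_j$. We check the two hypotheses of Proposition 3.3.

By (6) and (4), $\tau_\zeta(U^x)\le8cx$. By (1), $\tau_{\zeta+1}(U^x)\le8c$. Thus $\tau_\lambda(U^x)\le b$ for some $b$ independent of $A$ and $x$.

A thin subset of $U$ has the form $V=l(B_1)\cup\dots\cup l(B_r)$, where $\psi$ has a constant value $t_i$ on $B_i$ and $t_{i+1}>\max B_i>t_i$. So $\{t_2,\dots,t_r\}$ is a spread of
$$\{\max B_1,\dots,\max B_{r-1}\}\subset A.$$
Applying (7) to $B_1$ and to $B_2\cup\dots\cup B_r$ gives $\tau_\lambda(V)\le2c$.

Proposition 3.3 now bounds $\tau_\lambda(U)$ independently of $A$. By (4), $d_\lambda<\infty$. ∎

### Proof of (b)⇒(c)

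Enumerate $K=L\cup M$ as $(k_n)$. Define an operator $X^\xi_K\to X^\xi_M$ that fixes $e_m$ for $m\in M$ and sends $e_{l_n}$ to $e_{m_n}$ when $l_n\notin M$. It is bounded by (b), and it satisfies (a) for the pair $(K,M)$. Hence $(e_{k_n})$ dominates $(e_{m_n})$.

The reverse domination holds by spreading, since $k_n\le m_n$. So the two sequences are equivalent, and $(e_{l_n})$ is a subsequence of $(e_{k_n})$. ∎

The implications (c)$\Rightarrow$(a) and (c)$\Rightarrow$(d) are immediate.

## 6. Embeddings and growth

The functions $h_\zeta$ are nondecreasing, and $h_\zeta(n)\ge2n$ for $\zeta\ge1$. The greedy decomposition shows that
$$\tau_\zeta\big(l([n,j))\big)\le r\iff j\le h_\zeta^{\circ r}(n).\tag{8}$$
Since $m_n\le n+m_n\le2m_n$, condition (e) is equivalent to
$$\sup_n\tau_{1+\zeta}\big(l([n,n+m_n))\big)<\infty\quad\text{for some }\zeta<\rho(\xi).\tag{9}$$

For finite $\xi$, (9) says exactly that $d_1<\infty$. Indeed, $m([n,n+m_n))\in S_1$, and any $A$ with minimum $n$ and $m(A)\in S_1$ is a spread of an initial segment of $[n,n+m_n)$.

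### Proof of (e)⇒(b) under absorption

For finite $\xi$, use $d_1<\infty$ and Lemma 5.1.

Let $\xi$ be infinite. By (9), there are $\zeta<\rho(\xi)$ and $r$ with $\tau_\zeta(l([n,n+m_n)))\le r$ for all $n$. Given a nonempty $A$ with $m(A)\in S_\xi$, define
$$a_1=\min A,\qquad A_i=A\cap[a_i,a_i+m_{a_i}),\qquad a_{i+1}=\min\big(A\setminus(A_1\cup\dots\cup A_i)\big)$$
until $A$ is exhausted.

Each $l(A_i)$ is a union of $r$ members of $S_\zeta$. Since $l_{a_{i+1}}>m_{a_i}$, we have $\{l_{a_i}:i\ge2\}\in S_\xi$. By (S3), $l(A)$ is a union of $2r$ members of $S_\xi[S_\zeta]$. Absorption and (4) give $d_\xi<\infty$. ∎

### Proof of (d)⇒(e)

Let $T:X_L^\xi\to X_M^\xi$ be an isomorphic embedding with $\|T\|\le1$.

If $\xi$ is finite, apply Corollary 4.2 to $T^{-1}$ with $\theta=1$. It shows that $T$ satisfies (a). Section 5 then gives $d_1<\infty$, which is (e).

Assume $\xi$ is infinite, and put $\rho=\rho(\xi)$, a limit ordinal. Let $\mathcal H$ be the class of functions $\mathbb N\to\mathbb N$ bounded by some $h_\zeta^{\circ r}$ with $\zeta<\rho$. By (S2) and (8), $h_\zeta$ is bounded by an iterate of $h_\eta$ when $\zeta\le\eta$. So $\mathcal H$ is closed under composition. It contains $n\mapsto2^n$, since $h_2(n)\ge2^nn$. Changing finitely many values of a function does not affect membership. We must show that $n\mapsto m_n$ belongs to $\mathcal H$.

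Put $y_j=Te_{l_j}$ and $D_i=[2^i,2^{i+1})$, so that $l(D_i)\in S_1$. Apply Corollary 4.2 to $T^{-1}$ with $\theta=\rho$ and $\eta=1$. It gives $\beta<\rho$ and $\delta>0$ such that
$$\Big\|\sum_{j\in D_i}\varepsilon_jy_j\Big\|_\beta>2\delta\,2^i\tag{10}$$
for all $i$ and all signs $\varepsilon_j$.

Choose $C$ with $8\|\cdot\|_{\beta+1}\le C\|\cdot\|_\xi$, and put $c=\delta^2/(4C)$. Corollary 4.2, now applied to $T$, gives $\gamma<\rho$ and $r\in\mathbb N$ such that
$$x\in X_L^\xi,\quad\|x\|_\xi\le1,\quad\|Tx\|_{\beta+1}\ge c/8\quad\Longrightarrow\quad\|x\|_\gamma\ge8/r.\tag{11}$$

Fix any $n$ so large that
$$n2^{-n/2}\le\delta,\qquad\sum_{i\ge n}\frac{C^2i}{2c\,2^i}\le c.\tag{12}$$
Let $s$ be the least integer $s\ge n$ with $m_n<2^{2^{s+1}}$. We will prove
$$2^{s+1}\le h_{\gamma+1}^{\circ r}(2^{n+1}).\tag{13}$$
This gives $\log_2m_n<h_{\gamma+1}^{\circ r}(2^{n+1})$ for all large $n$, and hence (e).

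Inequality (13) is trivial if $s=n$. So assume $s>n$. Then $2^{2^s}\le m_n$ by minimality. Below, $i$ ranges over $[n,s)$, and $\mathbb E$ denotes the average over signs.

**Step 1: one set of coordinates for all the blocks.** For each $i$ and each choice of signs on $D_i$, choose an $S_\beta$-subset of $M$ witnessing (10). The number of chosen sets is at most $\sum_{i<s}2^{2^i}\le2^{2^s}\le m_n$.

Let $K$ be the intersection of their union with $[m_n,\infty)$. By (4) and (1), $\tau_{\beta+1}(K)\le8$. Therefore
$$|z|(K)\le8\|z\|_{\beta+1}\le C\|z\|_\xi\qquad(z\in X^\xi).\tag{14}$$

We discarded at most the coordinates $m_1,\dots,m_{n-1}$. At any coordinate $u$, we have $\mathbb E|\sum_{j\in D_i}\varepsilon_jy_j(u)|\le2^{i/2}$. By (10) and (12),
$$\mathbb E\Big|\sum_{j\in D_i}\varepsilon_jy_j\Big|(K)\ge2\delta2^i-n2^{i/2}\ge\delta2^i.$$

**Step 2: disjoint pieces within a block.** We use the classical square-function argument for finding disjoint pieces of $\ell_1$-sequences in $L_1$; compare Dor [D]. By the Cauchy–Schwarz inequality and (14),
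$$\delta2^i\le\sum_{u\in K}\Big(\sum_{j\in D_i}y_j(u)^2\Big)^{1/2}\le\Big(\sum_{u\in K}\max_{j\in D_i}|y_j(u)|\Big)^{1/2}(C2^i)^{1/2}.$$
For each $i$, partition $K$ into sets $(K_j)_{j\in D_i}$ according to an index at which the maximum is attained. Then
$$\sum_{j\in D_i}|y_j|(K_j)\ge4c\,2^i.$$
Call $j$ *good* if $|y_j|(K_j)\ge2c$. Each summand is at most $C$. So $D_i$ contains at least $2c2^i/C$ good indices.

**Step 3: disjoint pieces across blocks.** Choose good indices $j_i\in D_i$ successively so that
$$\sum_{n\le k<i}|y_{j_k}|(K_{j_i})\le\frac{C^2i}{2c\,2^i}.$$
This is possible by averaging over the good indices. The sets $K_j$, $j\in D_i$, are disjoint, and $\sum_{n\le k<i}|y_{j_k}|(K)\le Ci$.

The sets $H_i=K_{j_i}\setminus\bigcup_{k>i}K_{j_k}$ are pairwise disjoint. By (12), $|y_{j_i}|(H_i)\ge c$. Hence, for nonnegative $a_i$ with sum $1$,
$$\mathbb E\Big|\sum_i\varepsilon_ia_iy_{j_i}\Big|(K)\ge\sum_ia_i|y_{j_i}|(H_i)\ge c.$$

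**Step 4: returning to $L$.** By (14), for some choice of signs the vector $x=\sum_i\varepsilon_ia_ie_{l_{j_i}}$ satisfies $\|Tx\|_{\beta+1}\ge c/8$. By (11) and unconditionality, every probability on $\{l_{j_i}:n\le i<s\}$ has $\gamma$-norm at least $8/r$. Lemma 2.1 and spreading give
$$\tau_\gamma(\{l_{2^{i+1}}:n\le i<s\})\le\tau_\gamma(\{l_{j_i}:n\le i<s\})\le r.$$

The point $l_{2^{i+1}}$ is the minimum of $l(D_{i+1})\in S_1$. So $l([2^{n+1},2^{s+1}))$ is a union of at most $r$ successive members of $S_\gamma[S_1]$. By (S4) and (8), inequality (13) follows.

This completes the proof of Theorem A. ∎

## 7. Ladder systems: proof of Theorem B

### Part 1

Write Cantor normal forms as nonincreasing sums of powers of $\omega$. Define ladders recursively as follows.

- **(L1)** If $\lambda=\beta+\pi$, where $\pi$ is the last term of the normal form and $\beta>0$ is the sum of the others, put $\lambda(n)=\beta+\pi(n)$.
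- **(L2)** If $\lambda=\omega$, put $\lambda(n)=n$. If $\lambda=\omega^{\gamma+1}$ with $\gamma\ge1$, put $\lambda(n)=\omega^\gamma\cdot n+1$.
- **(L3)** If $\lambda=\omega^\gamma$ with $\gamma$ a limit, choose $1\le\gamma_1<\gamma_2<\cdots$ with supremum $\gamma$. Put $\lambda(n)=\omega^{\gamma_n}+k_n$, with positive integers $k_n$ chosen so that
$$S_{\lambda(n)}[S_{\lambda(n)}]\subset S_{\lambda(n+1)-1}.\tag{15}$$

If the last term of $\beta>0$ is $\omega^\gamma$ and $\eta<\omega^{\gamma+1}$, then
$$S_{\beta+\eta}=S_\eta[S_\beta],\tag{16}$$
as soon as the ladders up to $\beta+\eta$ are defined. This follows by induction on $\eta$. The successor step is associativity. At limits, (L1) gives $(\beta+\eta)(n)=\beta+\eta(n)$.

*The choice in (L3) is possible.* Put $k_1=1$, and suppose $k_n$ is chosen. With $\pi=\omega^{\gamma_n}$, we have $\lambda(n)<\pi\cdot2$ and $S_{\pi\cdot2}[S_{\pi\cdot2}]=S_{\pi\cdot4}$. By (S2), there is $N$ such that every member of $S_{\lambda(n)}[S_{\lambda(n)}]$ with minimum at least $N$ lies in $S_{\omega^{\gamma_{n+1}}}$.

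Adding a point $u\ge2$ in front of an $S_\eta$-set gives an $S_{\eta+1}$-set. The only member of $S_{\lambda(n)}[S_{\lambda(n)}]$ containing $1$ is $\{1\}$. So $k_{n+1}=N+1$ works.

*The system is nested.* For $\lambda=\omega$ this is trivial. In the other case of (L2), (16) gives
$$S_{\omega^\gamma\cdot n+1}=S_1[S_{\omega^\gamma\cdot n}]\subset S_{\omega^\gamma}[S_{\omega^\gamma\cdot n}]=S_{\omega^\gamma\cdot(n+1)}.$$
For (L3), use (15). For (L1), use (16) and nestedness at $\pi$.

*The system is absorbing.* This is trivial at finite $\xi$. Let $\rho=\rho(\xi)\ge\omega$ and $\zeta<\rho$. There are $\zeta'\in[\zeta,\rho)$ and $k\ge1$ such that
$$S_{\rho(n)}[S_{\zeta'}]\subset S_{\rho(n+k)}\quad\text{for all }n,$$
where $\rho(n)$ denotes the $n$-th ladder term of $\rho$. Indeed, with $k$ large, take $\zeta'=k$ if $\rho=\omega$, take $\zeta'=\omega^\gamma\cdot k$ if $\rho=\omega^{\gamma+1}>\omega$, and take $\zeta'=\rho(k)$ in case (L3).

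Deleting the first $k$ points of a member of $S_\rho[S_{\zeta'}]$ therefore leaves a member of $S_\rho$. Write $\xi=\rho+\nu$. By (16) and (S3), every member of
$$S_\xi[S_{\zeta'}]=S_\nu[S_\rho[S_{\zeta'}]]$$
is a union of $k+1$ members of $S_\xi$. Finally, by (S2), deleting boundedly many points from a member of $S_\xi[S_\zeta]$ leaves a member of $S_\xi[S_{\zeta'}]$. ∎

### Part 2

Finite orders involve no ladders, so let $\omega\le\xi<\omega^2$.

First, every nested system is absorbing at $\xi$. Write $\xi=\lambda+j$ with $\lambda$ a limit and $j$ finite. For finite $k$, (S4) and (3) give $S_{\lambda(n)}[S_k]\subset S_{\lambda(n+k)}$. So each member of $S_\lambda[S_k]$ is a union of $k+1$ members of $S_\lambda$. Now use $S_\xi=S_j[S_\lambda]$ and (S3).

Next take an arbitrary system. For each $\lambda=\beta+\omega<\omega^2$, with $\beta$ zero or a limit, delete the finitely many ladder terms below $\beta$. The resulting system is nested below $\omega^2$. Call its families $S'_\eta$.

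We claim that, for each $\eta<\omega^2$, every member of either $S_\eta$ or $S'_\eta$ is a union of boundedly many members of the other. This is trivial at $0$. If it holds at $\beta$, then by (S3) it holds at all $\beta+j$, $j<\omega$, with the same bound.

Consider $\lambda=\beta+\omega$, and suppose $n_0$ terms were deleted. By (S2), a set arising from a deleted term is a union of boundedly many $S_\beta$-sets. It is therefore a union of boundedly many $S'_\beta$-sets, and hence of boundedly many $S'_\lambda$-sets. The remaining terms have the form $\beta+j$, and their positions in the two ladders differ by $n_0$. This shift costs at most $n_0$ initial points of a set. The claim follows.

So the two systems give equivalent norms of order $\xi$, and (a)–(d) are unchanged. Condition (e) involves only finite orders and is also unchanged. Theorem A applies. ∎

## 8. Proofs of the corollaries

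**Proof of Corollary C.** Part 1 follows from (d)$\Rightarrow$(b).

For part 2, if $\rho(\xi)\le\rho(\eta)$, then (e) for $\xi$ implies (e) for $\eta$. Suppose instead that $\pi=\rho(\eta)<\rho(\xi)$. Take
$$L=\mathbb N,\qquad m_n=n+h_{1+\pi}(n).$$
Then $m_n\le h_{1+\pi}^{\circ2}(n)$, so (e) holds for $\xi$. For each $\zeta<\pi$ and all large $n$, (S2) gives
$$m_n>h_{1+\zeta+1}(n)=h_{1+\zeta}^{\circ n}(n).$$
So (e) fails for $\eta$.

For part 3, $(e_{m_n})$ always dominates $(e_n)$. Thus $X_M^\xi\cong X^\xi$ exactly when (e) holds with $L=\mathbb N$. In that case $h_1(n)=2n$ and $h_{k+1}(n)=h_k^{\circ n}(n)$. Classically, these functions are primitive recursive, and every primitive recursive function of one variable is bounded by an iterate of one of them. ∎

**Remark 7.1 (the role of absorption).** Use (L1) and (L2) below $\omega^2$, and take $L=\mathbb N$ and $m_n=n+h_\omega(n)$. By the preceding proof, domination fails at each order $\omega\cdot(a+1)$, $a<\omega$, and hence on every tail. Choose $1=t_0<t_1<\cdots$ so that domination with constant $a$ fails at order $\omega\cdot(a+1)$ for a pair of vectors supported in $[t_a,t_{a+1})$.

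Give $\lambda=\omega^2$ the ladder $\lambda(n)=\omega\cdot a+n$ for $t_a\le n<t_{a+1}$. It is nested, because $S_{\omega\cdot a}\subset S_{\omega\cdot(a+1)}$. By (3), $S_{\omega^2}$ and $S_{\omega\cdot(a+1)}$ agree on subsets of $[t_a,t_{a+1})$. So (b) fails at $\omega^2$, although (e) holds.

**Proof of Corollary D.** Enumerate the ordinals $\zeta\le\xi$, allowing repetitions. Partition $P$ into finite sets $I_1<I_2<\cdots$, and put $s_k=\sum_{i<k}|I_i|$. By compactness of the Schreier families, we can choose $I_k$ so long that, after its first $s_k$ points are deleted, the remainder has $\tau_\zeta\ge k$ for the first $k$ ordinals $\zeta$.

For infinite $D\subset\mathbb N$, put $P_D=\bigcup_{k\in D}I_k$. We claim that, for infinite $D,E$,
$$D\setminus E\text{ is infinite}\ \Longrightarrow\ X^\xi_{P_D}\text{ does not embed in }X^\xi_{P_E}.\tag{17}$$
Let $L=P_D$ and $M=P_E$. Take $k\in D\setminus E$ and $n=s_k+1$. Then $m_n>\max I_k$. So $l([n,n+m_n))$ contains all but the first $s_k$ points of $I_k$. Hence (9) fails, and Theorem A gives (17).

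An almost disjoint family of size $\mathfrak c$ now gives the incomparable complemented subspaces. Splitting $\mathbb N$ into even and odd numbers shows that $X_P^\xi$ is not primary.

For the maximal ideals, first note that $X^\xi_M\cong X^\xi_M\oplus X^\xi_M$ for every infinite $M$. Let $M'$ consist of the even-indexed terms, or of the odd-indexed terms, of $M$. Send $e_m$ to $e_{m'}$, where $m'$ is the largest element of $M'$ not exceeding $m$, or $\min M'$ if there is none. By spreading, this map is bounded. So (a)$\Rightarrow$(b) shows that the basis of $X^\xi_M$ dominates that of $X^\xi_{M'}$. The reverse domination holds by spreading.

We now use ideals generated by basis projections, following [BKL]. Let $Q_D$ be the basis projection onto the coordinates in $\bigcup_{k\in D}I_k$. For a free ultrafilter $\mathcal U$ on $\mathbb N$, let $J_{\mathcal U}$ be the two-sided ideal generated by $\{Q_D:D\notin\mathcal U\}$.

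If $J_{\mathcal U}$ contained the identity, then $X^\xi_P$ would embed in a finite power of $X^\xi_{P_E}$ for some infinite $E\notin\mathcal U$. It would then embed in $X^\xi_{P_E}$, contradicting (17). So $J_{\mathcal U}$ lies in a maximal ideal.

For distinct $\mathcal U,\mathcal V$, there is $D\notin\mathcal U$ with $\mathbb N\setminus D\notin\mathcal V$. Thus $J_{\mathcal U}+J_{\mathcal V}$ contains the identity, and the corresponding maximal ideals differ. There are $2^{\mathfrak c}$ free ultrafilters, while $\mathcal B(X_P^\xi)$ has cardinality $\mathfrak c$. This gives exactly $2^{\mathfrak c}$ maximal ideals. ∎
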